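\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\kk{\Bbbk}

\begin{document}

\title{Valuations, bases, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the set of leading monomials of a finitely generated subalgebra of $\kk[x,y]$ can be non-recursive, over any field $\kk$. Over $\QQ$, the rows of such value monoids are exactly the recursively enumerable sets. It follows that a recursive term order admits an algorithm recognizing leading monomials of subalgebras if and only if it is archimedean. We also construct injective valuations on polynomial algebras with non-recursive value monoids and with non-computable Jordan--H\"older bijections, answering questions of Berenstein and Grigoriev. Finally, no algorithm decides whether the partial semigroup of values of a quotient of a finitely generated subalgebra of a polynomial algebra in three variables is finitely generated.
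\end{abstract}

\maketitle

{\bf keywords}: injective valuations, SAGBI and Khovanskii bases, Jordan--H\"older bijections, undecidability

\tableofcontents

\section{Introduction}

This paper addresses two questions:

$\bullet$ How complicated can the set of values of an injective valuation on a finitely generated commutative algebra be?

$\bullet$ Can one recognize the values, compute the Jordan--H\"older bijections, and test finite generation by an algorithm?

Let $\kk$ be a field and $\prec$ a term order on $\kk[x_1,\ldots,x_n]$. For $f\ne0$ let $\nu(f)\in\ZZ_{\ge0}^n$ be the exponent of the leading monomial of $f$. The {\it value monoid} of a subalgebra $A$ is
$$C(A):=\nu(A\setminus\{0\}).$$
In the language of Berenstein and Grigoriev \cite{BG}, the restriction of $\nu$ to $A$ is an injective well-ordered valuation: some basis of $A$ is mapped by $\nu$ bijectively onto $C(A)$. A subset of $A$ whose values generate $C(A)$ is a SAGBI basis \cite{RS,KMad}, the basic example of a Khovanskii basis \cite{KM}.

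Robbiano and Sweedler \cite{RS} observed that $C(A)$ is not finitely generated for $A=\kk[x+y,xy,xy^2]$, and further families of examples are known (see \cite{Ku} and \cite[Chapter~11]{St}). Failure of finite generation does not by itself prevent one from computing with $C(A)$. Membership in $A$ is decidable \cite{SS}, and so is membership in the set of leading monomials of an ideal. It is therefore natural to expect that membership in $C(A)$ is decidable. We show that this fails in two variables.

Order $\kk[x,y]$ lexicographically with $x\succ y$. The {\it $d$-th row} of $C(A)$ is
$$C_d(A):=\{n\in\ZZ_{\ge0}\,:\,(d,n)\in C(A)\}.$$

\begin{theorem}[Theorem~\ref{th:rows}]\label{intro:rows}
(a) A subset of $\ZZ_{\ge0}$ is a row of the value monoid of a finitely generated subalgebra of $\QQ[x,y]$ if and only if it is recursively enumerable.

(b) Over any field $\kk$ there is a finitely generated subalgebra $A\subset\kk[x,y]$ such that $C(A)$ is not recursive.
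\end{theorem}

The number of variables is optimal, since all submonoids of $\ZZ_{\ge0}$ are finitely generated. Our algebras are close to $\kk[x,y]$: they contain one of its nonzero ideals and have $\kk[x,y]$ as their normalization. In Example~\ref{ex:collatz} the Collatz conjecture becomes a statement about the $83$rd row of one explicit algebra.

A term order is {\it archimedean} if every monomial has finitely many predecessors. The next result determines all orders for which leading monomials can be recognized.

\begin{theorem}[Theorem~\ref{th:dichotomy}]
Let $\kk$ be a computable field and $\prec$ a recursive term order. The value monoids of all finitely generated subalgebras of $\kk[x_1,\ldots,x_n]$ are recursive if and only if $\prec$ is archimedean.
\end{theorem}

Berenstein and Grigoriev ask whether an injective valuation of a {\it polynomial} algebra with values in $\ZZ_{\ge0}^n$ has a finitely generated value monoid \cite[Sections~3.6 and~3.7]{BG}. The monoid need not even be recursive.

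\begin{theorem}[Theorem~\ref{th:polynomial}]\label{intro:polynomial}
For some $n$ there is an injective endomorphism $\tau$ of $\kk[x_1,\ldots,x_n]$ such that the value monoid of $\nu\circ\tau$ is not recursive, where $\nu$ is lexicographic.
\end{theorem}

Let $\nu,\nu'$ be injective well-ordered valuations of one algebra, with value sets $C_\nu,C_{\nu'}$. By \cite[Theorem~1.7]{BG}, the formula
\begin{equation}\label{eq:JH}
{\bf K}_{\nu',\nu}(a):=\min\{\nu'(f)\,:\,\nu(f)=a\}
\end{equation}
defines a bijection $C_\nu\to C_{\nu'}$ with inverse ${\bf K}_{\nu,\nu'}$, the {\it Jordan--H\"older (JH) bijection}. An algorithm for it is given in \cite[Section~4.7]{BG} under the hypothesis that $C_\nu$ is order isomorphic to $\ZZ_{\ge0}$. That hypothesis cannot be removed.

\begin{theorem}[Theorem~\ref{th:JH}]
For some $n$ there is an injective endomorphism $\tau$ of $\kk[x_1,\ldots,x_n]$ such that ${\bf K}_{\nu\circ\tau,\nu}$ is not computable, where $\nu$ is lexicographic.
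\end{theorem}

The same section of \cite{BG} contains a partial algorithm that looks for a finite description of a JH-bijection, and asks whether it always terminates for the deglex order and an injective endomorphism. Corollary~\ref{cor:partial} shows that it does not.

Now let $I$ be an ideal of $A$. It is shown in \cite[Section~2]{BG} that
\begin{equation}\label{eq:quotient}
\overline\nu(f+I):=\min\nu(f+I)
\end{equation}
is an injective valuation of $A/I$ onto
$$C(A/I):=C(A)\setminus\nu(I\setminus\{0\}).$$
This set is a partial semigroup: the sum of two elements is defined when it lies in the set. Its finite generation is the analog for $A/I$ of the existence of a finite SAGBI basis.

\begin{theorem}[Theorem~\ref{th:fg}]\label{intro:fg}
No algorithm decides, given generators of a subalgebra $A\subset\QQ[x_1,x_2,x_3]$ and of an ideal $I\subset A$, whether $C(A/I)$ is finitely generated for the lexicographic order.
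\end{theorem}

The case $I=0$ is the classical problem of deciding whether a subalgebra has a finite SAGBI basis. We do not settle that case (see Problem~\ref{pr:RS}).

The proof of Theorem~\ref{intro:rows} has two steps. In the first we glue thickened vertical lines of the plane in pairs. An element of small degree in $x$ is determined by its restriction to any one of these thickened lines. For such elements the separate gluing conditions thus combine into a system of functional equations in $y$, and any system of a certain kind can be obtained (Theorem~\ref{th:gluing}). In the second step we simulate counter machines by such systems.

Several ingredients are classical. Gluing along a closed subscheme is the pinching construction \cite{Fe}; the example of Robbiano and Sweedler arises by gluing the two coordinate axes. The storage of counters in the prime factorization of one integer is due to Minsky \cite{Mi}, and underlies Conway's theorem on generalized Collatz maps \cite{Co}. Functional equations for the Collatz map appear in \cite{BM}, and undecidability results for polynomial solutions of linear equations in several variables appear in \cite{AP}. We know of no earlier undecidability result for value monoids of commutative algebras.

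\section{Value monoids of subalgebras of \texorpdfstring{$\kk[x,y]$}{k[x,y]}}

\subsection{Definable subspaces}

\begin{definition}
A {\it system} in unknowns $h_0,\ldots,h_{r-1}\in\kk[y]$ is a finite set of equations of the following two kinds:

$\bullet$ {\it linear equations} $a_0h_0+\cdots+a_{r-1}h_{r-1}=0$, where $a_j\in\kk[y]$;

$\bullet$ {\it substitution equations} $h_i=h_j\circ s$, where $s\in\kk[y]$ is not constant.

A subspace of $\kk[y]^l$ is {\it definable} if it is the image of the space of solutions of a system under the projection onto $l$ of the unknowns.
\end{definition}

\begin{remark}\label{rem:closure}
Consider conditions of the form $\sum_j a_j\cdot(h_{i_j}\circ s_j)=0$ with non-constant $s_j$, and conditions stating that a tuple of such sums lies in a definable subspace. Any subspace described by finitely many of these conditions, with existential quantifiers over $\kk[y]$, is definable. To see this, introduce a new unknown for each substitution and each sum, and take the union of the systems involved, keeping their auxiliary unknowns distinct.
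\end{remark}

\subsection{Leading coefficients of glued algebras}

\begin{theorem}\label{th:gluing}
Let $V\subset\kk[y]$ be definable. There are a finitely generated subalgebra $A\subset\kk[x,y]$, a monic polynomial $P\in x\kk[x]$ and an integer $d\ge2$ such that:

(a) $P^2\kk[x,y]\subset A$, and $\kk[x,y]$ is a finite $A$-module.

(b) $A\cap\kk[y]=\kk$.

(c) $V$ is the set of coefficients of $x^d$ in the elements $f\in A$ with $\deg_xf\le d$.

In particular, $C_d(A)=\{\deg v\,:\,v\in V\setminus\{0\}\}$.
\end{theorem}

\begin{proof}
Choose a system in $h_0,\ldots,h_{r-1}$ such that $V$ is the projection of its solution space onto $h_{r-1}$. Let its substitution equations be
\begin{equation}\label{eq:subst}
h_{\alpha(i)}=h_{\beta(i)}\circ s_i,\qquad 1\le i\le m.
\end{equation}
Adding an auxiliary unknown if necessary, we may assume that $s_1=y^2$.

Put $H:=\{h\in\kk[x,y]:\deg_xh<r\}$ and identify $(h_0,\ldots,h_{r-1})$ with $h=\sum_jh_jx^j\in H$. The linear equations define a $\kk[y]$-submodule $L\subset H$.

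Choose pairwise coprime monic polynomials $p_1,p_1',\ldots,p_m,p_m'\in\kk[x]$ of degree at least $r$, none divisible by $x$. For example, take powers of distinct irreducible polynomials other than $x$. Set
$$\pi:=\prod_{i=1}^mp_ip_i',\qquad N:=\deg\pi+r,\qquad P:=x^N\pi,\qquad d:=2N-1.$$
By the Chinese remainder theorem, $\kk[x,y]/(P^2)=R_0\times\cdots\times R_m$, where
$$R_0:=\kk[x,y]/(x^{2N}),\qquad R_i:=\kk[x,y]/(p_i^2)\times\kk[x,y]/(p_i'^{\,2})\quad(i\ge1).$$
Let $B_0\subset R_0$ consist of the classes of $g+Ph$ with $g\in\kk[y]$ and $h\in L$. For $i\ge1$ let $B_i\subset R_i$ consist of the classes of pairs
\begin{equation}\label{eq:Bi}
(g\circ s_i+Ph,\ g+Ph'),\qquad g\in\kk[y],\quad h,h'\in H,\quad h_{\alpha(i)}=h'_{\beta(i)}\circ s_i.
\end{equation}

Each $B_i$ is a subalgebra. For $B_0$ this holds because $P^2=0$ in $R_0$ and $L$ is a $\kk[y]$-module. For $i\ge1$, the product of the pairs with data $(g,h,h')$ and $(\tilde g,\tilde h,\tilde h')$ has data
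$$\bigl(g\tilde g,\ \ (g\circ s_i)\tilde h+(\tilde g\circ s_i)h,\ \ g\tilde h'+\tilde gh'\bigr),$$
and these satisfy the last condition in \eqref{eq:Bi}. Let $A\subset\kk[x,y]$ be the preimage of $B:=B_0\times\cdots\times B_m$.

We first check (a). By construction $A$ contains $P^2\kk[x,y]$. The algebra $R_0$ is finite over $\kk[y]\subset B_0$. Since $s_i$ is not constant, $R_i$ is finite over $\{(g\circ s_i,g):g\in\kk[y]\}\subset B_i$. Hence $\kk[x,y]/(P^2)$ is a finite $B$-module. Lifts of its generators, together with $1$, generate $\kk[x,y]$ over $A$. By the Artin--Tate lemma \cite[Proposition~7.8]{AM}, $A$ is a finitely generated algebra.

For (b) and (c) it is enough to show that
\begin{equation}\label{eq:low}
\{f\in A:\deg_xf\le d\}=\{g+Ph\,:\,g\in\kk,\ h\text{ solves the system}\}.
\end{equation}
Indeed, $\deg P+r-1=d$, so the coefficient of $x^d$ in $g+Ph$ is $h_{r-1}$.

Let $f\in\kk[x,y]$ and $\deg_xf\le d$. Polynomials of $x$-degree at most $d$ that are congruent modulo $x^{2N}$ are equal. Thus the class of $f$ lies in $B_0$ if and only if
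$$f=g+Ph,\qquad g\in\kk[y],\quad h\in L.$$
Assume this, and let $p$ be one of the $p_i,p_i'$. The map $(g,h)\mapsto g+Ph\bmod p^2$ is injective on $\kk[y]\times H$. Indeed, if $p^2$ divides $g+Ph$, then $p$ divides $g$, so $g=0$. Then $p$ divides $h$, because $p$ and $P/p$ are coprime, and $h=0$ because $\deg_xh<\deg p$.

Comparing $(f,f)$ with \eqref{eq:Bi}, we conclude that the class of $f$ lies in $B_i$ if and only if $g=g\circ s_i$ and $h$ satisfies the $i$-th equation \eqref{eq:subst}. As $s_1=y^2$, the conditions on $g$ say exactly that $g\in\kk$. This gives \eqref{eq:low}.
\end{proof}

\begin{example}\label{ex:collatz}
Let $\kk=\QQ$ and consider the system
$$h_2=h_0(y^2),\qquad h_3=h_1(y^2),\qquad h_4=h_1(y^3),$$
$$h_5=h_2-h_0+yh_3-y^2h_4.$$
Its projection $V$ onto $h_5$ is spanned by the polynomials $y^{2j}-y^j$ and $y^{2j+1}-y^{3j+2}$, $j\ge0$. So $V$ consists of the polynomials whose coefficients sum to zero on each class of the equivalence relation generated by $2j\sim j$ and $2j+1\sim3j+2$. The degrees occurring in $V$ are the integers that are not least in their class. The Collatz conjecture states that all positive integers form one class.

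Here $r=6$ and $m=3$. Taking $(x-1)^6,\ldots,(x-6)^6$ for the $p_i,p_i'$ gives $d=83$. For the resulting algebra $A$, the Collatz conjecture holds if and only if $x^{83}y^n$ is a leading monomial of $A$ for every $n\ge2$.
\end{example}

\subsection{Programs and functional equations}

\begin{definition}
A {\it program} has a finite set $Q$ of states, an initial state $q_0$ and a final state $q_\infty\ne q_0$. Some non-final states may be {\it marked}. Each non-final state carries one of the following instructions, where $p$ is a prime and $q',q''\in Q$:

i) replace $n$ by $pn$ and go to $q'$;

ii) if $p\mid n$, replace $n$ by $n/p$ and go to $q'$; otherwise go to $q''$.

A {\it configuration} is a pair $(q,n)\in Q\times\ZZ_{>0}$. Its {\it run} is the sequence of configurations obtained by following the instructions; the run ends if it reaches the final state. An input $n$ {\it stops} if the run of $(q_0,n)$ ends, say at $(q_\infty,o(n))$. In that case $\mu(n)$ is the number of configurations in the run whose state is marked.
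\end{definition}

The exponents in $n$ of the primes occurring in a program act as counters: i) increments a counter, and ii) tests it for zero and decrements it. The part of $n$ coprime to these primes never changes. Thus programs are counter machines. We use the fact that they compute all partial recursive functions, with finitely many auxiliary counters that are initially zero \cite[Chapters~11 and~14]{Mi}.

\begin{lemma}\label{le:flow}
For every program and every $c\in\kk^\times$ there is a definable subspace $\Gamma_c\subset y\kk[y]\times y\kk[y]$ with the following properties, where $g=\sum_{n\ge1}g_ny^n$.

(a) If $(g,g')\in\Gamma_c$, then $g'=\sum_{n\text{ stops}}g_nc^{\mu(n)}y^{o(n)}$.

(b) If every $n$ with $g_n\ne0$ stops, then $(g,g')\in\Gamma_c$ for some $g'$.

(c) If $(g,g')\in\Gamma_1$ and the runs of the $(q_0,n)$ with $g_n\ne0$ are pairwise disjoint, then all these $n$ stop.
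\end{lemma}

\begin{proof}
Let $F:=\bigoplus_{q\in Q}y\kk[y]\,e_q$. Identify the configuration $(q,n)$ with the basis vector $y^ne_q$. Define a linear operator $T_c$ on $F$ as follows. It kills final configurations, and it sends any other configuration to its successor, multiplied by $c$ if the state being left is marked.

The graph of $T_c$ is definable by Remark~\ref{rem:closure}. Indeed, up to the factor $c$, an instruction i) sends $fe_q$ to $f(y^p)e_{q'}$. For an instruction ii), write uniquely $f=\sum_{j=0}^{p-1}y^jf_j(y^p)$. Then, up to the same factor, $fe_q$ is sent to
$$f_0e_{q'}+\bigl(f-f_0(y^p)\bigr)e_{q''}.$$
Let $\Gamma_c$ consist of the pairs $(g,g')$ for which there is $\phi=\sum_q\phi_qe_q\in F$ with
\begin{equation}\label{eq:flow}
(1-T_c)\phi=ge_{q_0},\qquad\phi_{q_\infty}=g'.
\end{equation}
This subspace is definable.

Write $F=F'\oplus F''$, where $F'$ is spanned by the configurations with finite run and $F''$ by the others. Both summands are stable under $T_c$, and $T_c$ is locally nilpotent on $F'$. So the $F'$-component of the first equation in \eqref{eq:flow} has the unique solution
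$$\sum_{n\text{ stops}}g_n\sum_{j\ge0}T_c^j(y^ne_{q_0}).$$
All final configurations lie in $F'$. This gives (a) and (b).

For (c), suppose that $g_n\ne0$ and the run of $(q_0,n)$ is infinite. Let $\lambda:F\to\kk$ be the linear form equal to $1$ on the configurations whose run meets this run, and to $0$ on the others. Runs that meet coincide from then on. Hence $\lambda$ takes the same value on a configuration and its successor, and vanishes on final configurations. Thus $\lambda T_1=\lambda$. The disjointness assumption now gives
$$g_n=\lambda(ge_{q_0})=\lambda\bigl((1-T_1)\phi\bigr)=0,$$
a contradiction.
\end{proof}

A program reads a number $e$ from an exponent $2^eu$ and cannot inspect the factor $u$. In part (b) below we compare the two by means of the coefficients, which lets us pass from $y^{2^e}$ to $y^e$.

\begin{proposition}\label{pr:re}
Let $E\subset\ZZ_{\ge0}$ be recursively enumerable.

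(a) For some even integer $M$, the span of the monomials $y^{2^eu}$ with $e\in E$, $u\ge1$ and $\gcd(u,M)=1$ is definable.

(b) If $\kk^\times$ has an element of infinite order, then the span of the monomials $y^e$, $e\in E$, is definable.
\end{proposition}

\begin{proof}
Consider a program with three stages. In its description $M$ is the product of all the primes that it uses.

$\bullet$ It empties the counter at $2$, and writes its content $e$ into the counters at $3$, $5$ and $7$. The counter at $3$ is never used again.

$\bullet$ On the counter at $5$ it runs a procedure that ends if and only if $e\in E$.

$\bullet$ From the counter at $7$ it computes $2^e(Me+1)$, passes exactly that many times through a marked state, and goes to the final state. No other state is marked.

The last two stages use fresh auxiliary counters. The description is not circular: changing the constant $M$ changes the number of states needed to multiply by $M$, but not the number of counters.

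Call an input {\it admissible} if it is coprime to $M/2$, that is, of the form $2^eu$ with $\gcd(u,M)=1$. Such an input stops if and only if $e\in E$, and then
$$\mu(2^eu)=2^e(Me+1).$$
After the first stage, the configuration determines both $e$ and $u$. Since runs that meet coincide from then on, distinct admissible inputs have disjoint runs. In particular, $o$ is injective on the admissible inputs that stop.

The span $U$ of the monomials with admissible exponent is definable: it consists of the sums $\sum_jy^jg_j(y^M)$, where $j\in\{1,\ldots,M\}$ is coprime to $M/2$. By Lemma~\ref{le:flow}(b) and (c), the definable subspace
$$W_1:=\{g\in U\,:\,(g,g')\in\Gamma_1\text{ for some }g'\}$$
is the span described in (a).

Now let $c\in\kk^\times$ have infinite order. Let $W_2$ consist of those $g\in W_1$ for which there is $g'$ with
$$(g,g')\in\Gamma_c\qquad\text{and}\qquad(g(cy),g')\in\Gamma_1.$$
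It is definable. By Lemma~\ref{le:flow}(a) and (b), an element $g\in W_1$ lies in $W_2$ if and only if
$$\sum_ng_n\bigl(c^{\mu(n)}-c^n\bigr)y^{o(n)}=0.$$
As $o$ is injective, this means that $\mu(n)=n$ whenever $g_n\ne0$. Therefore $W_2$ is spanned by the monomials $y^{2^e(Me+1)}$, $e\in E$.

Finally, take the program that divides its input by $2$ as long as possible, and let $\Gamma_1'$ be its subspace from Lemma~\ref{le:flow}. Every input stops, and $Me+1$ is odd. Hence
$$W_3:=\{g'\,:\,(g,g')\in\Gamma_1'\text{ for some }g\in W_2\}$$
is the span of the monomials $y^{Me+1}$, $e\in E$. The subspace in (b) equals $\{v\in\kk[y]:y\,v(y^M)\in W_3\}$, so it is definable.
\end{proof}

\subsection{Rows of value monoids}

\begin{theorem}\label{th:rows}
(a) Suppose that $\kk^\times$ has an element of infinite order. Then every recursively enumerable $E\subset\ZZ_{\ge0}$ is a row of $C(A)$ for some finitely generated $A\subset\kk[x,y]$. If $\kk$ is computable, all such rows are recursively enumerable.

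(b) Over any field $\kk$ there is a finitely generated $A\subset\kk[x,y]$ such that $C(A)$ is not recursive.

In both cases $A$ can be chosen so that $\kk[x,y]$ is a finite $A$-module.
\end{theorem}

\begin{proof}
For (a), apply Theorem~\ref{th:gluing} to the subspace of Proposition~\ref{pr:re}(b). Over a computable field one enumerates $C(A)$ by evaluating all polynomials in the generators of $A$.

For (b), take a recursively enumerable set $E$ that is not recursive, and apply Theorem~\ref{th:gluing} to the subspace of Proposition~\ref{pr:re}(a). Then $(d,2^e)\in C(A)$ if and only if $e\in E$.
\end{proof}

\begin{theorem}\label{th:dichotomy}
Let $\kk$ be computable and let $\prec$ be a recursive term order on $\kk[x_1,\ldots,x_n]$. The following conditions are equivalent.

(a) The order is archimedean.

(b) There is an algorithm that decides, given generators of a subalgebra $A$ and $a\in\ZZ_{\ge0}^n$, whether $a\in C(A)$.

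(c) $C(A)$ is recursive for every finitely generated subalgebra $A$.
\end{theorem}

\begin{proof}
Proposition~\ref{pr:archimedean} shows that (a) implies (b), and (b) implies (c).

Suppose that a monomial $x^a$ has infinitely many predecessors. They form a set closed under taking divisors, so for some $j$ we have $x_j^l\prec x^a$ for all $l$. Let $x_i$ be the largest variable and let $|a|$ be the total degree of $x^a$. Then
$$x_j^{l|a|}\prec x^a\preceq x_i^{|a|},$$
so $x_j^l\prec x_i$ for all $l$. Thus $\prec$ is lexicographic on $\kk[x_i,x_j]$, and (c) fails by Theorem~\ref{th:rows}(b).
\end{proof}

For archimedean orders the undecidability is still present in a projection of the value monoid. A subset of $\ZZ_{\ge0}^n$ is {\it semilinear} if it is a finite union of translates of finitely generated monoids. Semilinear sets are recursive, and they are closed under intersections and projections \cite{GS}.

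\begin{corollary}\label{cor:graded}
There is a subalgebra $\tilde A\subset\kk[x,y,z]$ of dimension three, generated by finitely many forms, whose deglex value monoid has a non-recursive projection to $\ZZ_{\ge0}^2$. In particular, this monoid is not semilinear.
\end{corollary}

\begin{proof}
Let $A=\kk[g_1,\ldots,g_u]$ be as in Theorem~\ref{th:rows}(b), and let $D\ge\max_i\deg g_i$. Let $\tilde A$ be generated by $z^D$ and the forms $z^Dg_i(x/z,y/z)$. It has dimension three because $A$ has dimension two. Setting $z=1$ maps the forms in $\tilde A$ onto $A$. For $x\succ y\succ z$, it takes the leading monomial of a form to the leading monomial of its image. By Lemma~\ref{le:graded}, $C(\tilde A)$ projects onto $C(A)$.
\end{proof}

\section{Injective valuations on polynomial algebras}

\subsection{Value monoids of injective endomorphisms}

The algebras constructed above are not normal. We now place an arbitrary value monoid inside the value monoid of a polynomial algebra.

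Let $A\subset\kk[x_1,\ldots,x_n]$ be finitely generated of dimension $n$. Choose a Noether normalization $\kk[b_1,\ldots,b_n]\subset A$ and nonzero generators $m_1=1,m_2,\ldots,m_u$ of $A$ as a module over it. Put $e_j:=1+\deg m_j$ and define
$$\tau:\kk[Z_u,\ldots,Z_1,X_1,\ldots,X_n]\to\kk[t,x_1,\ldots,x_n,z_2,\ldots,z_u]$$
by
\begin{equation}\label{eq:tau}
\tau(X_i)=b_i,\qquad\tau(Z_1)=t,\qquad\tau(Z_j)=tm_j+z_j^{e_j}\quad(j\ge2).
\end{equation}
Both algebras have $n+u$ variables. We order both lexicographically, with the variables decreasing as listed. Matching the variables in this order turns $\tau$ into an endomorphism.

\begin{proposition}\label{pr:slice}
The map $\tau$ is injective. For $a\in\ZZ_{\ge0}^n$, the monomial $tx^a$ is the leading monomial of an element of the image of $\tau$ if and only if $a\in C(A)$.
\end{proposition}

\begin{proof}
All $n+u$ variables of the target are algebraic over the field generated by the $n+u$ polynomials \eqref{eq:tau}. So these polynomials are algebraically independent.

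Give $X_i$ and $x_i$ weight $0$, give $Z_j$ and $t$ weight $1$, and give $z_j$ weight $1/e_j$. Then $\tau$ preserves weights. By Lemma~\ref{le:graded}, it suffices to consider elements of weight $1$ in the image. They are the sums
$$t\sum_{j=1}^u\beta_jm_j+\sum_{j=2}^u\beta_jz_j^{e_j},\qquad\beta_j\in\kk[b_1,\ldots,b_n].$$
Such a sum has leading monomial $tx^a$ if and only if $\sum_j\beta_jm_j$ has leading monomial $x^a$. The sums $\sum_j\beta_jm_j$ are exactly the elements of $A$.
\end{proof}

\begin{theorem}\label{th:polynomial}
Let $\kk$ be any field.

(a) There is an injective endomorphism of a polynomial algebra over $\kk$ whose image has a non-recursive lexicographic value monoid.

(b) There is an injective endomorphism of a polynomial algebra over $\kk$, sending the variables to forms, whose image has a deglex value monoid that is not semilinear.
\end{theorem}

\begin{proof}
For (a), apply Proposition~\ref{pr:slice} to the algebra of Theorem~\ref{th:rows}(b).

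For (b), apply it to the algebra $\tilde A$ of Corollary~\ref{cor:graded}, choosing the $b_i$ and $m_j$ homogeneous. The polynomials \eqref{eq:tau} are then forms. By Lemma~\ref{le:graded}, the lexicographic and deglex value monoids coincide, both for $\tilde A$ and for the image of $\tau$. If the value monoid of the image were semilinear, its slice $C(\tilde A)$ would be semilinear too.
\end{proof}

The value monoid of the image of $\tau$ is the range of the injective valuation $\nu\circ\tau$. Thus part (a) is Theorem~\ref{intro:polynomial}.

\subsection{Jordan--H\"older bijections}

\begin{theorem}\label{th:JH}
Over any field there is an injective endomorphism $\tau$ of a polynomial algebra such that, for the lexicographic valuation $\nu$ and $\nu':=\nu\circ\tau$, the bijection ${\bf K}_{\nu',\nu}$ is not computable.
\end{theorem}

\begin{proof}
Let $A\subset\kk[x,y]$ be as in Theorem~\ref{th:rows}(b), and choose $b_1,b_2$ and $m_1,\ldots,m_u$ for $A$ as above. Since $\kk[x,y]$ is finite over $A$, we can extend the latter list to generators $m_1,\ldots,m_v$ of $\kk[x,y]$ as a $\kk[b_1,b_2]$-module. Define $\tau$ by \eqref{eq:tau} for the extended list.

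Let $a\in\ZZ_{\ge0}^2$ and $c:=(1,a,0,\ldots,0)$. Proposition~\ref{pr:slice} for the algebra $\kk[x,y]$ shows that $c\in C_{\nu'}$. The restriction of $\tau$ to
$$S:=\kk[Z_u,\ldots,Z_1,X_1,X_2]$$
is the map \eqref{eq:tau} for $A$. So $a\in C(A)$ if and only if $\nu'(f)=c$ for some $f\in S$.

In the lexicographic order, every monomial of $S$ precedes every monomial outside $S$. By \eqref{eq:JH}, we have $a\in C(A)$ if and only if
$${\bf K}_{\nu',\nu}^{-1}(c)=\min\{\nu(f)\,:\,\nu'(f)=c\}$$
is the exponent of a monomial of $S$. If ${\bf K}_{\nu',\nu}$ were computable, we could find this preimage by searching through $\ZZ_{\ge0}^{v+2}$. Then $C(A)$ would be recursive.
\end{proof}

A piecewise monoidal representation of a JH-bijection on $\ZZ_{\ge0}^n$, in the sense of \cite[Section~4.7]{BG}, covers $\ZZ_{\ge0}^n$ by finitely many translates of finitely generated monoids, on each of which the bijection is affine. The partial algorithm given there produces such a representation whenever it terminates.

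\begin{corollary}\label{cor:partial}
For the deglex valuation $\nu$ and a suitable injective endomorphism $\tau$, the bijection ${\bf K}_{\nu\circ\tau,\nu}$ has no piecewise monoidal representation. The partial algorithm of \cite{BG} does not terminate on this input.
\end{corollary}

\begin{proof}
Such a representation would make the range of the bijection semilinear. Take $\tau$ from Theorem~\ref{th:polynomial}(b).
\end{proof}

\begin{problem}
Is ${\bf K}_{\nu\circ\tau,\nu}$ computable whenever $\tau$ is an automorphism and $\nu$ is lexicographic?
\end{problem}

\section{Finite generation of partial semigroups of values}

In this section $\kk=\QQ$. Fix a recursively enumerable set $E$ that is not recursive. Let $A$, $P$, $d$ be given by Theorem~\ref{th:gluing} for the span of the monomials $y^e$, $e\in E$, which is definable by Proposition~\ref{pr:re}(b). Thus
\begin{equation}\label{eq:E}
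n\in E\iff\deg_x(a-x^dy^n)<d\ \text{ for some }a\in A.
\end{equation}
Order $\kk[x,z,y]$ lexicographically with $x\succ z\succ y$, and write exponents in this order. For $n\ge0$ put
$$w_n:=x^dy^n+x^{d-1}z,\qquad A_n:=A[w_n],\qquad\rho:=(d-1,1,0).$$
Since $x^{d-1}z=w_n-x^dy^n$ and $P^2\kk[x,y]\subset A$, we have
\begin{equation}\label{eq:sandwich}
P^2\,\kk[x,y,x^{d-1}z]\ \subset\ A_n\ \subset\ \kk[x,y,x^{d-1}z].
\end{equation}
So the closed convex cone spanned by $C(A_n)$ is the same for all $n$. Its extremal rays are spanned by $(1,0,0)$, $(0,0,1)$ and $\rho$.

\begin{lemma}\label{le:ray}
(a) If $n\in E$, then $A_n$ contains an element $x^{d-1}z+b$, with $b\in\kk[x,y]$, of value $\rho$.

(b) If $f\in A_n$ satisfies $\deg_zf\ge e$ and $\deg_xf\le e(d-1)$ for some $e\ge1$, then $n\in E$.
\end{lemma}

\begin{proof}
For (a), take $w_n-a$ with $a$ as in \eqref{eq:E}.

For (b), write $f=\sum_{j=0}^la_jw_n^j$ with $a_j\in A$ and $a_l\ne0$. Then $l=\deg_zf\ge e$, and the coefficient of $z^l$ in $f$ is $a_lx^{l(d-1)}$. As $d\ge2$, the bound on $\deg_xf$ forces $l=e$ and $a_e\in A\cap\kk[y]=\kk$. The coefficient of $z^{e-1}$ in $f$ is
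$$x^{(e-1)(d-1)}\bigl(ea_ex^dy^n+a_{e-1}\bigr).$$
Hence $\deg_x(ea_ex^dy^n+a_{e-1})<d$, and \eqref{eq:E} holds with $a=-a_{e-1}/(ea_e)$.
\end{proof}

Fix $\xi\in\kk$ with $P(\xi)\ne0$; in particular $\xi\ne0$. Setting $x=\xi$ and $y=0$ gives a surjection $A_n\to\kk[z]$. Let $I_n$ be its kernel. Since $A_n$ is a polynomial algebra in $w_n$ over $A$, the ideal $I_n$ is generated by the elements $g-g(\xi,0)$, where $g$ runs through a fixed finite generating set of $A$. Thus generators of $A_n$ and $I_n$ can be computed from $n$.

\begin{theorem}\label{th:fg}
The following conditions are equivalent.

(a) $n\in E$.

(b) $C(A_n)$ contains a nonzero point of the extremal ray spanned by $\rho$.

(c) The partial semigroup $C(A_n/I_n)$ is finitely generated.

Consequently, neither (b) nor (c) can be decided by an algorithm.
\end{theorem}

\begin{proof}
The nonzero integer points on the ray are the $e\rho$ with $e\ge1$. So (a) and (b) are equivalent by Lemma~\ref{le:ray}.

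Identify $A_n/I_n$ with $\kk[z]$, and let $\varphi\in\kk[z]$ have degree $e$. Any lift $f\in A_n$ of $\varphi$ has $\deg_zf\ge e$. By \eqref{eq:sandwich}, it contains a monomial divisible by $(x^{d-1}z)^e$. On the other hand, \eqref{eq:sandwich} shows that
$$P(\xi)^{-2}P^2\,\varphi\bigl(\xi^{1-d}x^{d-1}z\bigr)$$
is a lift of $\varphi$. Therefore the valuation \eqref{eq:quotient} satisfies
\begin{equation}\label{eq:bounds}
e\rho\ \preceq\ \overline\nu(\varphi)\ \preceq\ e\rho+(2\deg P,0,0).
\end{equation}
In particular, $C(A_n/I_n)$ is infinite.

Assume (a). The element in Lemma~\ref{le:ray}(a) maps to a polynomial of degree one in $z$. So $\varphi$ lifts to a polynomial of degree $e$ in this element, and the lift has value $e\rho$. By \eqref{eq:bounds}, $\overline\nu(\varphi)=e\rho$. Thus $C(A_n/I_n)=\ZZ_{\ge0}\rho$, and (c) holds.

Assume (c). By Lemma~\ref{le:quotient}(b) there is $c\ne0$ all of whose positive multiples lie in $C(A_n/I_n)$. Choose $f\in A_n$ with $\nu(f)=c$, and let $\varphi$ be its image. By Lemma~\ref{le:quotient}(a), we have $\varphi\ne0$ and $\overline\nu(\varphi^l)=lc$ for all $l\ge1$. The degree $e$ of $\varphi$ is positive, since constants have value $0$. Comparing first coordinates in \eqref{eq:bounds} for $\varphi^l$ gives
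$$l\deg_xf\le le(d-1)+2\deg P\qquad\text{for all }l\ge1.$$
Hence $\deg_xf\le e(d-1)$. Also $\deg_zf\ge e$, so $n\in E$ by Lemma~\ref{le:ray}(b).
\end{proof}

The monoids $C(A_n)$ themselves are never finitely generated. Indeed, $A_n\cap\kk[y]=\kk$, so they have no nonzero point on the extremal ray spanned by $(0,0,1)$. Passing to the quotient removes this ray from consideration. Our argument therefore leaves the following classical question open.

\begin{problem}\label{pr:RS}
Is there an algorithm that decides, given generators of $A\subset\QQ[x_1,\ldots,x_n]$, whether the lexicographic value monoid $C(A)$ is finitely generated?
\end{problem}

\section{Appendix: Leading monomials of subspaces and quotients}

We record three elementary facts used above.

\begin{lemma}\label{le:graded}
Assign rational weights to the variables, and let $W\subset\kk[x_1,\ldots,x_n]$ be a graded subspace. Every leading monomial of an element of $W$ is the leading monomial of a homogeneous element of $W$. In particular, a subalgebra generated by forms has the same value monoid for the lexicographic and deglex orders.
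\end{lemma}

\begin{proof}
Take the homogeneous component that contains the leading monomial. For the last assertion, note that the two orders agree on monomials of equal degree.
\end{proof}

Part (a) of the next lemma belongs to the construction of the valuation \eqref{eq:quotient} in \cite{BG}.

\begin{lemma}\label{le:quotient}
Let $I$ be an ideal of $A\subset\kk[x_1,\ldots,x_n]$.

(a) If $f\in A\setminus\{0\}$ and $\nu(f)\in C(A/I)$, then $f\notin I$ and $\overline\nu(f+I)=\nu(f)$.

(b) If $C(A/I)$ is infinite and finitely generated, then it contains all positive multiples of some $c\ne0$.
\end{lemma}

\begin{proof}
In (a), $f\notin I$ by the definition of $C(A/I)$. If $g\in I$ and $\nu(f+g)\prec\nu(f)$, then $\nu(g)=\nu(f)$, which is again excluded.

In (b), express each element as a sum of nonzero generators. Since the set is infinite, some generator $c$ occurs with unbounded multiplicity. The set $\nu(I\setminus\{0\})$ is an ideal of the monoid $C(A)$, so every subsum of such an expression lies in $C(A/I)$. In particular, all positive multiples of $c$ do.
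\end{proof}

\begin{proposition}\label{pr:archimedean}
Let $\kk$ be computable and let $\prec$ be a recursive archimedean term order. There is an algorithm that decides, given $g_1,\ldots,g_u$ and $a$, whether $a\in C(\kk[g_1,\ldots,g_u])$.
\end{proposition}

\begin{proof}
The monomials $\preceq x^a$ form a finite set closed under taking divisors. So they can be listed by starting from $1$ and multiplying by variables. Let $W$ be their span.

Compute a Gr\"obner basis of the ideal $(T_1-g_1,\ldots,T_u-g_u)$ for an order that eliminates $x_1,\ldots,x_n$. By the membership test of Shannon and Sweedler \cite{SS}, a polynomial $f\in\kk[x_1,\ldots,x_n]$ lies in $\kk[g_1,\ldots,g_u]$ if and only if its remainder lies in $\kk[T_1,\ldots,T_u]$. The remainder depends linearly on $f$. Hence linear algebra gives a basis of $W\cap\kk[g_1,\ldots,g_u]$. It remains to check whether $x^a$ occurs in an element of this basis.
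\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S.~A.~Abramov, M.~Petkov\v sek, On polynomial solutions of linear partial differential and ($q$-)difference equations, in: {\it Computer Algebra in Scientific Computing}, Lecture Notes in Comput. Sci. {\bf 7442}, Springer, 2012, 1--11.

\bibitem{AM} M.~F.~Atiyah, I.~G.~Macdonald, {\it Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BG} A.~Berenstein, D.~Grigoriev, Valuations, bijections, and bases, arXiv:2405.00470.

\bibitem{BM} L.~Berg, G.~Meinardus, Functional equations connected with the Collatz problem, {\it Results Math.} {\bf 25} (1994), 1--12.

\bibitem{Co} J.~H.~Conway, Unpredictable iterations, in: {\it Proceedings of the 1972 Number Theory Conference}, University of Colorado, Boulder, 1972, 49--52.

\bibitem{Fe} D.~Ferrand, Conducteur, descente et pincement, {\it Bull. Soc. Math. France} {\bf 131} (2003), 553--585.

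\bibitem{GS} S.~Ginsburg, E.~H.~Spanier, Semigroups, Presburger formulas, and languages, {\it Pacific J. Math.} {\bf 16} (1966), 285--296.

\bibitem{KMad} D.~Kapur, K.~Madlener, A completion procedure for computing a canonical basis for a $k$-subalgebra, in: {\it Computers and Mathematics}, Springer, 1989, 1--11.

\bibitem{KM} K.~Kaveh, C.~Manon, Khovanskii bases, higher rank valuations, and tropical geometry, {\it SIAM J. Appl. Algebra Geom.} {\bf 3} (2019), 292--336.

\bibitem{Ku} S.~Kuroda, A new class of finitely generated polynomial subalgebras without finite SAGBI bases, arXiv:2110.08748.

\bibitem{Mi} M.~L.~Minsky, {\it Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{RS} L.~Robbiano, M.~Sweedler, Subalgebra bases, in: {\it Commutative Algebra (Salvador, 1988)}, Lecture Notes in Math. {\bf 1430}, Springer, 1990, 61--87.

\bibitem{SS} D.~Shannon, M.~Sweedler, Using Gr\"obner bases to determine algebra membership, split surjective algebra homomorphisms determine birational equivalence, {\it J. Symbolic Comput.} {\bf 6} (1988), 267--273.

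\bibitem{St} B.~Sturmfels, {\it Gr\"obner Bases and Convex Polytopes}, University Lecture Series {\bf 8}, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
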